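\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]
  {\renewcommand{\repname}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\arb}{\mathcal{A}}
\newcommand{\arbB}{\mathcal{B}}
\newcommand{\vopt}{v_{\mathrm{opt}}}
\newcommand{\Ass}{\mathrm{Asso}}
\newcommand{\Ord}{\mathcal{O}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\conv}{conv}
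\DeclareMathOperator{\aff}{aff}

\title{From linear programming to Catalan lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linear programming, pivot rule polytopes, associahedra, ballot
numbers, order polytopes}
\subjclass[2020]{90C05, 52B05, 52B11, 52B12}

\begin{document}

\begin{abstract}
The max-slope pivot rule polytope of a simplex is known to be an
associahedron. We show that this is the extremal case of a theorem about all
polytopes. For every $d$-polytope and every objective function that separates
its vertices, the number of vertices of the pivot rule polytope is at least the
Catalan number $C_d$. For $d\ge4$, only simplices attain the bound, and hence
only simplices produce associahedra. For $d=3$, there is exactly one further
family of extremal linear programs. We also determine the pivot rule polytopes
of order polytopes of rooted forests for positive objective functions. This
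extends the theorem of Pilaud and Poullot on products of simplices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A linear program $(P,c)$ asks for the maximum of a linear function $c$ on a
polytope $P$. The simplex algorithm finds it by walking along edges of $P$ on
which $c$ increases, and a pivot rule tells it where to go at each vertex. The
\emph{max-slope} rule uses a second linear function $w$, the weight, and takes
the edge on which $w$ grows fastest relative to $c$. It is a memory-less form of
the shadow vertex rule of Gass and Saaty~\cite{GS}. The selected edges make up a
spanning tree directed towards the optimum, called a max-slope arborescence.
Black, De~Loera, L\"utjeharms, and Sanyal~\cite{BDLS} introduced these rules and
showed that the arborescences obtained by varying $w$ are the vertices of a
polytope $\Pi(P,c)$, the \emph{pivot rule polytope}.

Black, L\"utjeharms, and Sanyal~\cite[Theorem~4.3]{BLS} proved that for a
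$d$-simplex, $\Pi(P,c)$ is combinatorially isomorphic to the
$(d-1)$-dimensional \Def{associahedron} $\Ass_{d-1}$. In particular, it has
$C_d=\frac1{d+1}\binom{2d}{d}$ vertices. Their proof interprets arborescences as
collisions of particles, and it relies on the graph of $P$ being complete and on
the values of $w$ at the vertices being independent. For general polytopes,
upper bounds on the number of max-slope arborescences are given in~\cite{BDLS},
and Athanasiadis, De~Loera, and Zhang~\cite{ADZ} studied the extremal numbers of
all arborescences, max-slope or not. Our main result is that the Catalan numbers
give a sharp lower bound for every polytope. We call $c$ \Def{generic} if it
takes distinct values on the vertices of $P$.

\begin{reptheorem}{thm:main}
Let $P$ be a polytope of dimension $d\ge1$ and let $c$ be generic. Then
$\Pi(P,c)$ has at least $C_d$ vertices.
\end{reptheorem}

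No assumption is made on the combinatorics of $P$, which need not be simple or
simplicial. The proof shows more: if we discard the vertices in any $k<d$ proper
faces of $\Pi(P,c)$, then at least $\frac{k+2}{2d-k}\binom{2d-k}{d+1}$ vertices
remain (Theorem~\ref{thm:ballot}). Every facet of $P$ passes its own max-slope
arborescences on to $P$, and the difficulty is that different facets may
contribute the same ones. We control the overlaps with a graph on the facets,
the \emph{conflict graph}. This graph is always connected, and its connectivity
leads to the recursion of the ballot numbers.

We also determine when the bound is attained. This turns the theorem
of~\cite{BLS} into a characterization, with one exception. Call $(P,c)$ an
\Def{exceptional pyramid} if $P$ is a pyramid over a quadrilateral, $c$ is
maximized at the apex, and the level sets of $c$ just below the apex are
parallelograms.

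\begin{reptheorem}{thm:equality}
Let $P$ be a polytope of dimension $d\ge3$ and let $c$ be generic. The following
are equivalent.
\begin{enumerate}[\rm (i)]
\item $\Pi(P,c)$ has exactly $C_d$ vertices.
\item $\Pi(P,c)$ is combinatorially isomorphic to $\Ass_{d-1}$.
\item $P$ is a simplex, or $d=3$ and $(P,c)$ is an exceptional pyramid.
\end{enumerate}
\end{reptheorem}

The result on simplices has previously been extended to products. Two simplices
give the constrainahedra of Bottman and Poliakova~\cite{BP};
see~\cite[Theorem~5.8]{BLS}. Pilaud and Poullot~\cite[Theorem~1.3]{PP} showed
that any product of simplices gives a shuffle of associahedra in the sense of
Chapoton and Pilaud~\cite{CP}. We extend their theorem to all linear programs
built from points by taking products and pyramids in any order, where each new
apex is the lowest vertex. These are the order polytopes $\Ord(T)$ of rooted
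forests $T$, and products of simplices are the case that $T$ is a union of
chains.

\begin{reptheorem}{thm:forest}
Let $T$ be a rooted forest on $[d]$ and $c\in\R^d_{>0}$. Then $\Pi(\Ord(T),c)$
is combinatorially isomorphic to $\sum_B\conv\{-e_k:k\in B\}$, where $B$ ranges
over the intervals and the incomparable pairs of $T$.
\end{reptheorem}

Section~\ref{sec:max-slope} sets up notation and relates the arborescences of a
polytope to those of its facets. The conflict graph is the subject of
Section~\ref{sec:conflicts}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:ballot} and Theorem~\ref{thm:equality} in
Section~\ref{sec:equality}. Section~\ref{sec:forests} treats forests and ends
with some open questions.

\section{Max-slope pivot rule polytopes}\label{sec:max-slope}

For polytopes we refer to~\cite{Ziegler}. Two standard facts are used without
comment. A vertex of a face $F$ maximizes an affine function on $F$ if none of
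its neighbors in $F$ has a larger value. If a vertex $v$ does not lie in a face
$F$, then some facet contains $F$ but not $v$.

Let $P$ be a polytope of dimension $d\ge1$ and let $c$ be a linear function that
is \Def{edge-generic}, that is, not constant on any edge. The words
\emph{above}, \emph{below}, \emph{highest}, and \emph{lowest} refer to the value
of $c$. Every nonempty face has a unique lowest vertex, its \Def{source}, and a
unique highest vertex, its \Def{sink}. The sink of $P$ is $\vopt$. We write
$N^+(v)$ for the set of \Def{improving neighbors} of a vertex $v$, the neighbors
above $v$. The \Def{slice} at height $t$ is $P_t:=\{x\in P:c(x)=t\}$.

A \Def{weight} on $P$ is an affine function $w$ on $\aff(P)$. For
$u\in N^+(v)$, the \Def{slope} of the edge $vu$ is
\[
  \tau_w(v,u)\ :=\ \frac{w(u)-w(v)}{c(u)-c(v)}\,,
\]
and $M^w(v)\subseteq N^+(v)$ is the set of improving neighbors of maximal slope.
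An \Def{arborescence} is a map $\arb$ with $\arb(v)\in N^+(v)$ for all vertices
$v\ne\vopt$. It is \Def{$w$-optimal} if $\arb(v)\in M^w(v)$ for all $v\neq\vopt$.
It is a \Def{max-slope arborescence} if, for some $w$, it is the only
$w$-optimal arborescence. In this case we denote it by $\arb^w$. The
\Def{max-slope pivot rule polytope} is the Minkowski sum
\begin{equation}\label{eqn:sum}
  \Pi(P,c)\ :=\ \sum_{v\ne\vopt}\Pi_v\,,\qquad
  \Pi_v\ :=\ \conv\Big\{\frac{u-v}{c(u)-c(v)}:u\in N^+(v)\Big\}.
\end{equation}

\begin{thm}[{\cite[Theorem~1.4]{BDLS}; see also \cite[Section~2]{BLS}}]
\label{thm:PP}
The polytope $\Pi(P,c)$ has dimension $d-1$. Its vertices are in bijection with
the max-slope arborescences, and the vertex of $\arb$ maximizes the linear part
of $w$ if and only if $\arb$ is $w$-optimal.
\end{thm}

From here to the end of Section~\ref{sec:equality}, $c$ is generic. It is then
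generic on every face of $P$. For simplices, generic and edge-generic mean the
same.

Two weights are \Def{equivalent}, written $w\equiv w'$, if
$w'=\mu w+\alpha c+\beta$ for some $\mu>0$ and $\alpha,\beta\in\R$. Equivalent
weights have the same optimal arborescences. A weight is \Def{trivial} if it is
equivalent to $0$. We say that $w$ \Def{exposes} the nonempty face $K$ if
$w\le0$ on $P$, with equality precisely on $K$. For every facet $G$ we fix a
weight $a_G$ that exposes it.

The first lemma is the principle behind the shadow vertex rule~\cite{GS,BDLS}.
We include a proof because we have to allow ties.

\begin{lem}\label{lem:path}
Let $\arb$ be $w$-optimal and let $\gamma\subseteq P$ be the polygonal path that
$\arb$ traces from the source of $P$ to $\vopt$. An edge of $\gamma$ of slope
$\lambda$ maximizes $w-\lambda c$ on $P$. In particular, if $w$ exposes $K$,
then every point $x\in\gamma$ with $c(x)\in c(K)$ lies in $K$.
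\end{lem}
\begin{proof}
Let $p_0,p_1,\dots$ be the vertices of $\gamma$ and
$\lambda_i:=\tau_w(p_i,p_{i+1})$. The function $w-\lambda_ic$ is constant on
$p_ip_{i+1}$ and does not increase from $p_i$ to any improving neighbor. This
settles $i=0$. For $i>0$, the vertex $p_i$ maximizes $w-\lambda_{i-1}c$ by
induction, so $\lambda_i\le\lambda_{i-1}$. Hence
$w-\lambda_ic=(w-\lambda_{i-1}c)+(\lambda_{i-1}-\lambda_i)c$ does not increase
from $p_i$ to a lower neighbor either. This proves the first claim. It implies
that every point of $\gamma$ maximizes $w$ on its slice, which gives the second.
\end{proof}

\begin{defn}[Conflict]
Two weights $w,w'$ \Def{conflict} if no arborescence is both $w$-optimal and
$w'$-optimal. When we speak of conflicts or equivalence of a facet $G$, we mean
the weight $a_G$.
\end{defn}

\begin{lem}\label{lem:basic}
Let $d\ge2$, let $w$ be a nontrivial weight, and let $G\ne H$ be facets of $P$.
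\begin{enumerate}[\rm (i)]
\item The weights $w$ and $-w$ conflict.
\item The weight $a_G$ is nontrivial. If $w|_G$ is a trivial weight on $G$, then
      $w\equiv a_G$ or $w\equiv-a_G$.
\item If the intervals $c(G)$ and $c(H)$ have a common interior point, then
      $a_G\not\equiv a_H$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Otherwise all edges at the source of $P$ have the same slope $\lambda$. They
span $\aff(P)$, so $w-\lambda c$ is constant.

(ii) The first claim holds since $c$ is not constant on $G$. If
$w-\alpha c-\beta$ vanishes on $G$, then it is a multiple of $a_G$, and the
multiple is nonzero as $w$ is nontrivial.

(iii) Let $t$ be a common interior point. Equivalent weights have the same
maximizers on $P_t$, so $a_G\equiv a_H$ implies $G\cap P_t=H\cap P_t$. But this
set meets the relative interior of $G$.
\end{proof}

By Theorem~\ref{thm:PP} and (i), the nontrivial weights are precisely those that
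are maximized on a proper face of $\Pi(P,c)$.

\begin{lem}\label{lem:lift}
Let $d\ge2$ and let $\arbB$ be a max-slope arborescence of a facet $G$. Then
$\arbB$ extends to an $a_G$-optimal max-slope arborescence $\arb$ of $P$. If
$\arb$ is $w$-optimal, then $\arbB$ is $w|_G$-optimal.
\end{lem}
\begin{proof}
The weights on $P$ whose restriction to $G$ yields $\arbB$ form a nonempty open
set. Choose such a weight $w_0$ for which the improving edges at each vertex of
$P$ have distinct slopes. For small $\varepsilon>0$, the set
$M^{a_G+\varepsilon w_0}(v)$ consists of the element of $M^{a_G}(v)$ of largest
$w_0$-slope. So $\arb:=\arb^{a_G+\varepsilon w_0}$ is $a_G$-optimal. If $v\in G$
is not the sink of $G$, then $M^{a_G}(v)=N^+(v)\cap G$ and hence
$\arb(v)=\arbB(v)$. The last claim holds because every improving neighbor in $G$
is also one in $P$.
\end{proof}

\section{Conflicts between facets}\label{sec:conflicts}

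Consider a simplex with vertices $1,\dots,d+1$ in increasing order, and let $G$
be the facet opposite to $i\le d$. An arborescence is $a_G$-optimal if and only
if it sends $i$ to $i+1$ and sends no vertex to $i$. In the language
of~\cite{BLS}, $i$ is an \emph{immediate leaf}, and Lemma~\ref{lem:lift} extends
the insertion of an immediate leaf that is used there. Since $i$ and $i+1$
cannot both be immediate leaves, conflicts link these facets in a path. In this
section we show that such a connection exists in every polytope of dimension
$d\ge2$.

We start with an observation. Let $w$ expose $K$, let $v\notin K$, and let
$u,u'\in N^+(v)$. Then
\begin{equation}\label{eqn:near}
  u\in K\ \text{ and }\ c(u)<c(u')
  \qquad\Longrightarrow\qquad \tau_w(v,u)>\tau_w(v,u')\,.
\end{equation}
Indeed, the numerator $-w(v)$ of the first slope is positive and at least that
of the second, and its denominator is smaller. For $v\ne\vopt$, we write $v^+$
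for the lowest improving neighbor of $v$.

\begin{lem}\label{lem:criteria}
Let $w$ and $w'$ expose the faces $K$ and $L$. Then $w$ and $w'$ conflict if
there is a vertex $v$ with one of the following properties.
\begin{enumerate}[\rm (C1)]
\item The vertex $v$ is the source or the sink of $K$, it does not lie in $L$,
      and $L$ has vertices above and below $v$.
\item The vertex $v$ lies in $L\setminus K$, it is not the sink of $L$, and
      $v^+\in K\setminus L$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (C1), suppose that an arborescence is optimal for both weights. By
Lemma~\ref{lem:path}, the point of $\gamma$ at height $c(v)$ lies in $K\cap L$.
But $v$ is the only point of $K$ at this height. In case (C2), we have
$M^w(v)=\{v^+\}$ by~\eqref{eqn:near}, whereas $M^{w'}(v)=N^+(v)\cap L$.
\end{proof}

We call a vertex \Def{intermediate} if it is neither the source nor the sink
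of $P$.

\begin{lem}\label{lem:slice}
For every intermediate vertex $v$, there is a facet that does not contain $v$
and has vertices above and below $v$.
\end{lem}
\begin{proof}
The slice through $v$ has dimension $d-1\ge1$, so it has a vertex other than
$v$. As $c$ is generic, this point lies in the relative interior of an edge of
$P$, and the edge does not contain $v$. Take a facet that contains the edge but
not $v$.
\end{proof}

A facet \Def{splits} a set of vertices if it contains some but not all of them.

\begin{lem}\label{lem:top}
Let $v\ne\vopt$ be a vertex and let $U$ be the set of vertices above $v$.
\begin{enumerate}[\rm (i)]
\item Let $w$ expose a face $K$ of positive dimension that contains $U$ but not
      $v$. Then $w$ conflicts with a facet that splits $U$, or $|N^+(v)|=1$ and
      $w$ conflicts with a facet with sink $v$.
\item Let $|U|\ge2$ and let $G$ be a facet with sink $v$. Then $G$ conflicts
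      with a facet that splits $U$, or $|N^+(v)|\ge2$ and $G$ conflicts with a
      facet that contains $U$ but not $v$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Note that $N^+(v)\subseteq U\subseteq K$. If $v$ has an improving neighbor
$u\ne v^+$, take a facet that contains the edge $vu$ but not $v^+$. It splits
$U$ and conflicts with $w$ by (C2).

Now let $N^+(v)=\{v^+\}$. A facet that contains $v$ but not $v^+$ has sink $v$.
If $K$ has a vertex below $v$, then this facet conflicts with $w$ by (C1).
Otherwise $U$ is the vertex set of $K$. Then the source $g$ of $K$ is
intermediate, because it lies above $v$ and $\dim K\ge1$. The facet that
Lemma~\ref{lem:slice} provides for $g$ splits $U$ and conflicts with $w$ by
(C1).

(ii) The vertex $v$ is intermediate, since $G$ has at least two vertices. The
facet $H$ that Lemma~\ref{lem:slice} provides for $v$ meets $U$ and conflicts
with $G$ by (C1). So we are done unless $U\subseteq H$ and $N^+(v)=\{v^+\}$.

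In this case choose $x\in U\setminus\{v^+\}$ and a facet $H'$ that contains $x$
but not $v^+$. Then $H'$ splits $U$. If $v$ were in $H'$, it would have no
improving neighbor in $H'$, although $x$ is higher. Thus $v\notin H'$. Moreover,
$H'$ has a vertex outside $U$, as otherwise $H'\subsetneq H$. This vertex is
below $v$, and $H'$ conflicts with $G$ by (C1).
\end{proof}

The \Def{conflict graph} of $(P,c)$ has the facets of $P$ as its nodes and the
conflicting pairs as its edges.

\begin{thm}\label{thm:connected}
Let $P$ be a polytope of dimension $d\ge2$ and let $c$ be generic. Then every
nontrivial weight conflicts with some facet, and the conflict graph is
connected.
\end{thm}
\begin{proof}
Let $w$ be nontrivial. By Lemma~\ref{lem:path}, applied to the last edge of
$\gamma$, some weight equivalent to $w$ exposes a face $K$ that contains an edge
at $\vopt$. Since $w$ is nontrivial, $K\ne P$. The first claim follows from
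Lemma~\ref{lem:top}(i) for the highest vertex $v$ outside $K$.

Let $x_1,x_2,\dots$ be the vertices of $P$ from highest to lowest. The
\emph{depth} of a facet is the least $k$ such that it splits
$\{x_1,\dots,x_k\}$. The facets of depth $2$ fall into two nonempty classes:
those with sink $x_2$, and those that contain $x_1$ but not $x_2$. A facet of
the second class has a vertex below $x_2$, so by (C1) it conflicts with every
facet of the first. Hence all facets of depth $2$ lie in one component.

Let $G$ have depth $k\ge3$, and put $v:=x_k$ and $U:=\{x_1,\dots,x_{k-1}\}$.
Either $G$ contains $U$ but not $v$, or $v$ is the sink of $G$. So one of the
two parts of Lemma~\ref{lem:top} applies to $G$. If it does not give a facet
that splits $U$, then it gives a facet to which the other part applies. The
conditions $|N^+(v)|=1$ and $|N^+(v)|\ge2$ exclude each other, so the second
application does give a facet that splits $U$. Thus $G$ is connected to a facet
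of smaller depth, and induction finishes the proof.
\end{proof}

\section{Max-slope pivot rules and ballot numbers}\label{sec:ballot}

For $d\ge1$ and $-1\le k\le d$, consider the \Def{ballot numbers}
\[
  b(d,k)\ :=\ \binom{2d-k-1}{d}-\binom{2d-k-1}{d+1}
        \ =\ \frac{k+2}{2d-k}\binom{2d-k}{d+1}.
\]
Pascal's rule gives the classical recursion
\begin{equation}\label{eqn:ballot}
  b(d,k)\ =\ b(d,k+1)+b(d-1,k-1)\qquad\text{for } d\ge2,\ 0\le k<d\,,
\end{equation}
and for all $d\ge1$ we have
\begin{equation}\label{eqn:monotone}
  C_d\ =\ b(d,-1)\ =\ b(d,0)\ >\ b(d,1)\ >\ \cdots\ >\ b(d,d)\ =\ 0\,.
\end{equation}
For a finite set $W$ of weights, let $m(P,W)$ be the number of max-slope
arborescences of $(P,c)$ that are not $w$-optimal for any $w\in W$. Thus
$m(P):=m(P,\emptyset)$ is the number of vertices of $\Pi(P,c)$.

\begin{thm}\label{thm:ballot}
Let $P$ be a polytope of dimension $d\ge1$, let $c$ be generic, and let $W$ be a
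set of $k\le d$ nontrivial weights. Then $m(P,W)\ge b(d,k)$.
\end{thm}

The proof splits the count according to a well-chosen facet. For a facet $G$, we
let $W_G$ be the set of restrictions to $G$ of those members of $W$ that do not
conflict with $G$.

\begin{lem}\label{lem:recursion}
Let $d\ge2$, let $W$ be a finite set of nontrivial weights, and let $G$ be a
facet that is not equivalent to any member of $W$. Then all weights in $W_G$ are
nontrivial, and
\[
  m(P,W)\ \ge\ m(P,W\cup\{a_G\})+m(G,W_G)\,.
\]
\end{lem}
\begin{proof}
If $w\in W$ restricts to a trivial weight, then $w\equiv-a_G$ by
Lemma~\ref{lem:basic}(ii), and $w$ conflicts with $G$ by
Lemma~\ref{lem:basic}(i). This proves the first claim.

Let $\arbB$ be counted by $m(G,W_G)$ and let $\arb$ be an extension as in
Lemma~\ref{lem:lift}. Since $\arb$ is $a_G$-optimal, it is not optimal for any
weight that conflicts with $G$. By the last part of Lemma~\ref{lem:lift}, it is
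not optimal for the other members of $W$ either. So $\arb$ is counted by
$m(P,W)$ but not by $m(P,W\cup\{a_G\})$. Different $\arbB$ have different
extensions.
\end{proof}

\begin{lem}\label{lem:next}
Let $W$ be a set of nontrivial weights with $0<|W|<d$. Then some facet conflicts
with a member of $W$ and is not equivalent to any member of $W$.
\end{lem}
\begin{proof}
Call a facet marked if it is equivalent to a member of $W$. At least $d$ facets
contain the source of $P$, and they are pairwise inequivalent by
Lemma~\ref{lem:basic}(iii). So some facet is unmarked. If there is also a marked
facet, then by Theorem~\ref{thm:connected} an unmarked facet conflicts with a
marked one. If no facet is marked, then the first part of
Theorem~\ref{thm:connected} gives the desired facet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ballot}]
We use induction on $d$ and, for fixed $d$, downward induction on $k$. There is
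nothing to show for $k=d$, and a segment has $b(1,0)=1$ max-slope arborescence.
Let $d\ge2$ and $k<d$. If $k=0$, let $G$ be any facet, and otherwise take $G$
from Lemma~\ref{lem:next}. Then $|W_G|\le\max(k-1,0)$. By
Lemma~\ref{lem:recursion}, induction, and~\eqref{eqn:monotone},
\[
  m(P,W)\ \ge\ b(d,k+1)+b(d-1,k-1)\ =\ b(d,k)\,.\qedhere
\]
\end{proof}

The case $W=\emptyset$ is our main result.

\begin{thm}\label{thm:main}
Let $P$ be a polytope of dimension $d\ge1$ and let $c$ be generic. Then
$\Pi(P,c)$ has at least $C_d$ vertices.
\end{thm}

Every vertex of $\Pi(P,c)$ lies on at least $d-1$ edges, and every vertex of
$\Ass_{d-1}$ lies on exactly $d-1$. So the associahedron also minimizes the
number of edges. For the next section, we record what the proof says about
equality.

\begin{cor}\label{cor:tight}
Let $d\ge2$ and $m(P)=C_d$.
\begin{enumerate}[\rm (i)]
\item Every facet $G$ satisfies $m(G)=C_{d-1}$.
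\item Let $G_1,\dots,G_k$ with $k\le d$ be pairwise inequivalent facets such
      that each $G_j$ with $j\ge2$ conflicts with an earlier one. Then each such
      $G_j$ conflicts with exactly one earlier facet, and
      $m(P,\{a_{G_1},\dots,a_{G_k}\})=b(d,k)$.
\end{enumerate}
\end{cor}
\begin{proof}
In (ii), let $k_j$ be the number of facets before $G_j$ that do not conflict
with $G_j$. Then $k_1=0$ and $k_j\le j-2$ for $j\ge2$. We apply
Lemma~\ref{lem:recursion} to $G_1,\dots,G_k$ in turn and use
Theorem~\ref{thm:ballot} to get
\begin{align*}
  m(P)\ &\ge\ m(G_1)+\sum_{j=2}^kb(d-1,k_j)+m(P,\{a_{G_1},\dots,a_{G_k}\})\\
        &\ge\ C_{d-1}+\sum_{j=2}^kb(d-1,j-2)+b(d,k)\ =\ C_d\,.
\end{align*}
The second inequality holds term by term, so corresponding terms are equal.
With~\eqref{eqn:monotone} this gives (ii), and the case $k=1$ gives (i).
\end{proof}

\begin{remark}
By Lemma~\ref{lem:next}, sequences as in (ii) always exist. So simplices show
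that Theorem~\ref{thm:ballot} is sharp for every $k$. For simplices, the theorem
also implies that at least $b(d,k)$ triangulations of a convex $(d+2)$-gon avoid
any $k$ given diagonals. The case $k=d-1$ is the known fact that $d$ diagonals
are needed to meet all triangulations; see~\cite{KS} and the references there.
\end{remark}

\section{Simplices and exceptional pyramids}\label{sec:equality}

In this section we prove the following.

\begin{thm}\label{thm:equality}
Let $P$ be a polytope of dimension $d\ge3$ and let $c$ be generic. The following
are equivalent.
\begin{enumerate}[\rm (i)]
\item $\Pi(P,c)$ has exactly $C_d$ vertices.
\item $\Pi(P,c)$ is combinatorially isomorphic to $\Ass_{d-1}$.
\item $P$ is a simplex, or $d=3$ and $(P,c)$ is an exceptional pyramid.
\end{enumerate}
\end{thm}

An example of an exceptional pyramid is
\[
  P=\{x\in\R^3:\ |x_1|\le-x_3,\ |x_2|\le-x_3,\ x_1+2x_2+4x_3\ge-1\}\,,
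  \qquad c(x)=x_3\,.
\]
Its vertices have heights $-1,-\frac13,-\frac15,-\frac17,0$. The summands
in~\eqref{eqn:sum} are a right triangle, two segments parallel to its legs, and
a point. They add up to a pentagon.

We write $v_1,v_2$ for the lowest and second lowest vertex of $P$, and we begin
with $d=3$. The slices of $P$, the summands $\Pi_v$, and $\Pi(P,c)$ lie in
parallel planes, so their edge normals can be compared. The \Def{direction} of a
facet $F$ is the outer unit normal of the edge $F\cap P_t$ of $P_t$, for $t$ in
the interior of $c(F)$. Two facets are equivalent if and only if they have the
same direction.

Let $R$ be the set of outer unit normals of the polygon $\Pi(P,c)$.
By~\eqref{eqn:sum}, $R$ consists of the edge normals of all the $\Pi_v$, where a
segment contributes two opposite normals. If $v$ is the source of a facet $F$,
then the two edges of $F$ at $v$ give an edge of $\Pi_v$ whose normal is the
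direction of $F$. Hence $R$ contains the directions of all facets. The polygon
$\Pi_{v_1}$ is a vertex figure, so its edge normals are exactly the directions
of the facets through $v_1$.

Let $v$ be an intermediate vertex with $k$ improving and $l$ lower neighbors.
Then $v$ is the source of $k-1$ facets and the sink of $l-1$ facets. We call the
two remaining facets through $v$ its \Def{side facets}. They meet the slice
through $v$ in the two edges at $v$. A facet with source $v$ meets this slice
only in $v$. So its direction lies in the interior of the normal cone of the
slice at $v$, which is spanned by the directions of the side facets. In
particular, the directions of the side facets and of the facets with source $v$
lie in an open half-plane. These $k+1$ directions are distinct by
Lemma~\ref{lem:basic}(iii).

\begin{lem}\label{lem:outdegree}
If $d=3$ and $m(P)=5$, then every intermediate vertex has at most two improving
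neighbors.
\end{lem}
\begin{proof}
Suppose that the intermediate vertex $v$ has $k\ge3$ improving neighbors. The
five elements of $R$ do not lie in a half-plane, so $k=3$. Let $F_1,F_4$ be the
side facets and $F_2,F_3$ the facets with source $v$, numbered consecutively
around $v$. Let $r_1,\dots,r_4$ be their directions and let $r_5$ be the last
element of $R$. The triangle $\Pi_v$ has the normals $r_2,r_3$, and its third
normal does not lie in a half-plane with them. Hence it is $r_5$. The slice
through $v$ has no edge with normal $r_2$ or $r_3$. So it is a triangle with
edges on $F_1$, $F_4$, and a facet $F_5$ of direction $r_5$.

Let $v'$ be the lowest vertex above $v$. For $c(v)<t<c(v')$, the slice $P_t$ is
a pentagon with edges $F_i\cap P_t$ of lengths $\ell_i(t)$. Its vertices on the
improving edges at $v$ span the triangle $D_t:=v+(t-c(v))\Pi_v$. Two sides of
$D_t$ lie on $F_2$ and $F_3$, and the third is parallel to $F_5\cap P_t$. The
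rest of $P_t$ is therefore a trapezoid whose legs lie on $F_1$ and $F_4$. Its
angles do not depend on $t$, so $\ell_1(t)/\ell_4(t)$ is constant.

Now let $t=c(v')$. If $\ell_1(t)=\ell_4(t)=0$, then the sinks of $F_1$ and $F_4$
are two different vertices of $D_t$. This is impossible, as $c$ is generic. So
$\ell_1(t),\dots,\ell_4(t)$ are positive. Then $\ell_5(t)$ is positive as well,
because $r_1,\dots,r_4$ lie in an open half-plane. Hence $v'$ is intermediate
and is not the sink of any facet. Having at least three neighbors, it is the
source of a facet. The slices just above $v'$ then have at least six edges,
which contradicts $|R|=5$.
\end{proof}

\begin{prop}\label{prop:three}
Let $d=3$. Then $m(P)=5$ if and only if $P$ is a simplex or $(P,c)$ is an
exceptional pyramid.
\end{prop}
\begin{proof}
Call a facet \emph{late} if it does not contain $v_1$. Assume that $m(P)=5$. Let
$F$ be a late facet with source $v$ and direction $r$. By
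Lemma~\ref{lem:outdegree}, $F$ is the only facet with source $v$, and $\Pi_v$ is
a segment. Thus $-r\in R$.

Let $L,L'$ be the side facets at $v$, with directions $s,s'$. Suppose that $L$
is late. Then $-s\in R$, and the elements of $R$ in cyclic order are
$s,r,s',-s,-r$. The two neighbors of $s$ in this order are opposite. So $s$ is
not in the interior of a pointed cone spanned by two elements of $R$. But the
side facets at the source of $L$ give such a cone. Hence $L$ is not late, and by
symmetry neither is $L'$. It follows that $L\cap L'$ is the edge $v_1v$, and $r$
lies in the interior of the normal cone of $\Pi_{v_1}$ at the vertex given by
this edge. Different late facets lie in different such cones. We conclude that
all facets have distinct directions, so $P$ has at most five facets.

If $P$ is not a simplex, then it has five facets and every element of $R$ is the
direction of a facet. Each late facet $F$ thus has a partner $F'$ of opposite
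direction. They have no intermediate vertex in common, since it would both
maximize and minimize $a_F$ on its two-dimensional slice. Hence
$F\cap F'\subseteq\{\vopt\}$. Combinatorially, a $3$-polytope with five facets
is a triangular prism or a pyramid over a quadrilateral. In both, a
quadrilateral shares an edge with every other facet, so it cannot be late. This
rules out the prism, in which no vertex lies on all three quadrilaterals. In the
pyramid, $v_1$ lies in the base and two adjacent triangles are late. Their
partners have to be the opposite triangles, which they meet in the apex. So the
apex is $\vopt$, and the slices just below it are parallelograms.

Conversely, a tetrahedron has $m(P)=5$ by~\cite[Theorem~4.3]{BLS}. In an
exceptional pyramid, the intermediate vertices have degree three, so their
summands are points or segments. Thus $R$ consists of the directions of the five
facets and the negatives of the directions of the late triangles. The latter are
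directions of facets as well. Hence $m(P)\le5$, and Theorem~\ref{thm:main} gives
equality.
\end{proof}

The exceptional pyramids do not propagate to dimension four.

\begin{lem}\label{lem:four}
If $d=4$ and $m(P)=C_4$, then $P$ is simplicial.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:tight}(i) and Proposition~\ref{prop:three}, every facet is
a simplex or an exceptional pyramid. Suppose that some facet is an exceptional
pyramid with base $Q$ and apex $p$. The other facet containing $Q$ is then an
exceptional pyramid with base $Q$ and apex $q\ne p$.

Let $e,e'$ be opposite edges of $Q$. The planes $\aff(e\cup\{p\})$ and
$\aff(e'\cup\{p\})$ have parallel level lines, so they meet in a line on which
$c$ is constant. If $e$ and $e'$ were parallel, then they would be parallel to
this line, contrary to genericity. So $\aff(e)$ and $\aff(e')$ meet in a point
$o$, and $c(o)=c(p)$. The same argument gives $c(o)=c(q)$, which again
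contradicts genericity.
\end{proof}

\begin{lem}\label{lem:simplicial}
If $P$ is simplicial of dimension $d\ge4$ and $m(P)=C_d$, then $P$ is a simplex.
\end{lem}
\begin{proof}
For $i=1,2$, let $\mathcal F_i$ be the nonempty set of facets that meet
$\{v_1,v_2\}$ precisely in $v_i$. By Lemma~\ref{lem:basic}(iii), applied just
above $v_2$, the facets in $\mathcal F_1\cup\mathcal F_2$ are pairwise
inequivalent. By (C1) for $v=v_2$, every member of $\mathcal F_1$ conflicts with
every member of $\mathcal F_2$. If both sets had two or more elements, we could
choose four facets from them alternately, and the fourth would conflict with two
earlier ones. Corollary~\ref{cor:tight}(ii) forbids this.

So we can write $\{v_1,v_2\}=\{s,n_1\}$, where exactly one facet $G_1$ contains
$s$ but not $n_1$. The vertices $s$ and $n_1$ are adjacent, and every other edge
at $s$ lies in a facet that misses $n_1$, hence in $G_1$. As $G_1$ is a simplex,
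$s$ has exactly $d$ neighbors. Let $N=\{n_1,\dots,n_d\}$ be these neighbors from
lowest to highest. The facets through $s$ are
$G_i=\conv(\{s\}\cup N\setminus\{n_i\})$ for $i=1,\dots,d$. In particular, any
two vertices in $\{s\}\cup N$ are adjacent.

Assume that $P$ is not a simplex. Then $\conv(N)$ is not a facet. So the second
facet $G_i'$ through the ridge $\conv(N\setminus\{n_i\})$ contains neither $s$
nor $n_i$. Hence $G_2',\dots,G_d'$ are distinct facets that contain $n_1$ but
not $s$, and all of them conflict with $G_1$. We apply
Corollary~\ref{cor:tight}(ii) to $G_1,G_2',\dots,G_d'$. Since $b(d,d)=0$, every
max-slope arborescence is $a_H$-optimal for some facet $H$ in this list.

The simplex $G_2$ has the vertices $v_1,v_2,n_3,\dots,n_d$. The weight on $G_2$
that is $1$ at $n_d$ and $0$ at the other vertices gives the arborescence that
sends each of them to $n_d$. By Lemma~\ref{lem:lift}, there is a max-slope
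arborescence $\arb$ of $P$ with $\arb(v_1)=\arb(v_2)=n_d$. Each facet $H$ in our
list misses a vertex $v\in\{v_1,v_2\}$ and contains $n_2$ or $n_3$. Both $n_2$
and $n_3$ are improving neighbors of $v$, and they lie below $n_d$ because
$d\ge4$. By~\eqref{eqn:near}, $\arb$ is not $a_H$-optimal. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
The implication (iii)$\Rightarrow$(ii) is~\cite[Theorem~4.3]{BLS} for simplices.
For exceptional pyramids it follows from Proposition~\ref{prop:three}, since
$\Ass_2$ is a pentagon. Clearly (ii) implies (i).

We prove (i)$\Rightarrow$(iii) by induction on $d$, starting with
Proposition~\ref{prop:three}. For $d=4$, the polytope $P$ is simplicial by
Lemma~\ref{lem:four}. For $d\ge5$, it is simplicial by
Corollary~\ref{cor:tight}(i) and induction. In both cases
Lemma~\ref{lem:simplicial} shows that $P$ is a simplex.
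\end{proof}

\section{Rooted forests and shuffles of associahedra}\label{sec:forests}

A \Def{rooted forest} is a poset $T=([d],\preceq)$ on $[d]=\{1,\dots,d\}$ in
which every element covers at most one element, its parent. The roots are the
minimal elements, and every interval $[i,j]=\{k:i\preceq k\preceq j\}$ with
$i\preceq j$ is a chain. The \Def{order polytope} $\Ord(T)\subset\R^d$ is the
convex hull of the indicator vectors $\1_I$ of the order ideals $I$ of $T$. A
\Def{subtree at $i$} is a subset of $\{j:j\succeq i\}$ that contains $i$ and the
parent of each of its other elements. We identify linear functions with vectors,
write $w(S)=\sum_{j\in S}w_j$, and fix $c\in\R^d_{>0}$.

If $T$ has several components, then $\Ord(T)$ is the product of their order
polytopes. If $T$ has a single root $\rho$, then $\Ord(T)$ is the pyramid with
apex $0$ over $e_\rho+\Ord(T\setminus\rho)$. It follows by induction that $c$ is
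edge-generic and that the improving neighbors of $\1_I$ are the points
$\1_{I\cup S}$, where $S$ is a subtree at a minimal element of $T\setminus I$.
The slope of this edge is $w(S)/c(S)$.

\begin{thm}\label{thm:forest}
Let $T$ be a rooted forest on $[d]$ and $c\in\R^d_{>0}$. Then $\Pi(\Ord(T),c)$
is combinatorially isomorphic to
\[
  Z_T\ :=\ \sum_B\conv\{-e_k:k\in B\}\,,
\]
where $B$ ranges over the intervals and the incomparable pairs of $T$.
\end{thm}

We follow the idea of Pilaud and Poullot~\cite{PP} to use the maximal slopes as
coordinates. Define the \Def{slope map} $\theta:\R^d\to\R^d$ by
\[
  \theta_i(w)\ :=\ \max\{w(S)/c(S): S\text{ is a subtree at }i\}\,.
\]
Ratios of this kind also underlie Horn's algorithm for scheduling jobs with
treelike precedence constraints~\cite{Horn}. The recursive structure of subtrees
lets us invert $\theta$ explicitly.

\begin{lem}\label{lem:slope}
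The slope map is a homeomorphism. If $t=\theta(w)$ has distinct coordinates,
then the only subtree at $i$ of maximal slope is
\[
  S_i(t)\ :=\ \{j\succeq i:\ t_k\ge t_i\text{ for all }k\in[i,j]\}\,.
\]
\end{lem}
\begin{proof}
Let $g_i(\lambda)$ be the maximum of $w(S)-\lambda c(S)$ over the subtrees at
$i$. This function is strictly decreasing, and its zero is $\theta_i(w)$. A
subtree at $i$ consists of $i$ and, for each child $j$ of $i$, either nothing or
a subtree at $j$. Therefore
\begin{equation}\label{eqn:g}
  g_i(\lambda)\ =\ w_i-\lambda c_i
     +\sum_{j\text{ child of }i}\max(0,g_j(\lambda))\,.
\end{equation}
So $\theta(w)=t$ holds if and only if $w_i=t_ic_i-\sum_j\max(0,g_j(t_i))$ for
all $i$, where the sum is again over the children of $i$. The right-hand side
involves only $t_i$ and the $w_k$ with $k\succ i$. Working from the leaves to
the roots, we find a unique solution $w$ for every $t$, and it depends
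continuously on $t$.

The subtrees at $i$ of maximal slope are those that attain $g_i(t_i)=0$. If $t$
has distinct coordinates, then for $j\succ i$ the number $g_j(t_i)$ is nonzero
and has the sign of $t_j-t_i$. By~\eqref{eqn:g}, a maximizing subtree that
contains the parent of $j$ contains $j$ if and only if $t_j>t_i$. This describes
$S_i(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Let $t=\theta(w)$ have distinct coordinates. By Lemma~\ref{lem:slope}, $\arb^w$
is defined and sends $\1_I$ to $\1_{I\cup S_i(t)}$, where $i$ maximizes $t_i$
among the minimal elements of $T\setminus I$. Every nonempty antichain is the
set of minimal elements of some $T\setminus I$. So $\arb^w$ determines, and is
determined by, the sets $S_i(t)$ together with the order of $t_i$ and $t_j$ for
all incomparable $i,j$.

Knowing the sets $S_i(t)$ is the same as knowing where $t$ is minimal on each
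interval. Indeed, $j\in S_i(t)$ if and only if the minimum on $[i,j]$ is at $i$.
Conversely, the minimum on $[i,j]$ is at the $\preceq$-least $k\in[i,j]$ with
$j\in S_k(t)$. Hence $\arb^w$ records precisely the position of the minimum of
$t$ on every set $B$ in the definition of $Z_T$. So does the vertex of $Z_T$
that maximizes $t$.

As $\theta$ is a homeomorphism, the weights that we have considered are dense.
Taking closures, we see that $\theta$ maps the maximal cones of the normal fan
of $\Pi(\Ord(T),c)$ bijectively onto those of $Z_T$. All other cones are
intersections of maximal ones, so the face lattices are isomorphic.
\end{proof}

A product of simplices with an edge-generic objective function is affinely
isomorphic to some $(\Ord(T),c)$ with $T$ a disjoint union of chains and $c$
positive. In this case $Z_T$ is a translate of a shuffle of associahedra, and we
recover~\cite[Theorem~1.3]{PP}. If $T$ is a root with $d-1$ children, then
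$\Ord(T)$ is a pyramid over a cube and $Z_T$ is a permutahedron. For the tree
with $1\prec2$, $2\prec3$, and $2\prec4$, a vertex of $Z_T$ records the order of
$t_2,t_3,t_4$ and the position of $t_1$ among those of them that are at most
$t_2$. This gives $2(2+3+4)=18$ vertices. The $3$-dimensional shuffles of
associahedra have $14$, $21$, or $24$ vertices, so this polytope is not one of
them.

We end with three questions that our methods leave open. First, does
$\Pi(P,c)$ have at least as many faces as $\Ass_{d-1}$ in every dimension? We
have shown this for vertices and edges. Second, does Theorem~\ref{thm:main} hold
when $c$ is only edge-generic? Section~\ref{sec:conflicts} uses that no two
vertices have the same height. Third, among the Cartesian products of polytopes
of given dimensions, does the product of simplices have the fewest max-slope
arborescences?

\end{document}
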